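\documentclass[12pt]{amsart}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\G}{\mathrm{SL}_2\mathbb{C}}
\newcommand{\Ke}{K_\epsilon}
\newcommand{\Kz}{K_\zeta}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\title[Freeness of the localized skein module]
{An elementary proof of freeness for the\\ Kauffman bracket skein module\\
at an irreducible representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Farajzadeh-Tehrani, Frohman and Kania-Bartoszynska proved that the Kauffman
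bracket skein module of a closed oriented three-manifold, at a root of unity of
order not divisible by four, becomes free of rank one over the unreduced
character ring after localization at an irreducible representation. We give a
short proof. It uses neither the Azumaya locus of a skein algebra nor the
computation of the specialized skein module of a handlebody. Their place is
taken by a lemma on traces and by the skein relation for two curves that cross
once.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Kauffman bracket skein module $\Kz(X)$ of an oriented three-manifold $X$ is
the complex vector space spanned by the framed links in $X$, taken up to isotopy
and the Kauffman bracket relations at $\zeta$. In this paper $\zeta$ is a root of
unity whose order $n$ is not a multiple of $4$, and
$$
m=\frac{n}{\gcd(n,2)},\qquad \epsilon=\zeta^{m^2}\in\{\pm1\}.
$$
Disjoint union makes $\Ke(X)$ a commutative ring, the unreduced coordinate ring
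of the $\G$-character variety of $\pi_1(X)$ \cite{Bu,PS1}. This ring acts on
$\Kz(X)$ through the threading map of Bonahon and Wong \cite{BW,Le}.

For closed $X$, Frohman, Kania-Bartoszynska and L\^e \cite{FKL3} showed that the
specialization of $\Kz(X)$ at an irreducible character has dimension one.
Detcherry, Kalfagianni and Sikora \cite{DKS} used this to estimate dimensions of
skein modules. Karuo and Korinman \cite{KK} extended it to noncentral characters,
and Korinman \cite{Ko} treats all characters when $\Ke(X)$ is reduced. The ring
$\Ke(X)$ can have nilpotents \cite{De}, and specializations do not see them. The
theorem that takes them into account is due to Farajzadeh-Tehrani, Frohman and
Kania-Bartoszynska \cite{FFK}.

\medskip
{\bf Theorem \ref{main_thm}.} {\em Let $X$ be a closed oriented three-manifold,
and let $\zeta$ and $\epsilon$ be as above. If $\fm\leq\Ke(X)$ is the maximal
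ideal of an irreducible representation $\rho:\pi_1(X)\to\G$, then
$\Kz(X)_\fm\cong\Ke(X)_\fm$ as $\Ke(X)_\fm$-modules.}
\medskip

The proof in \cite{FFK} splits $X$ along a Heegaard surface $F$ of genus $g$ and
starts from two substantial theorems. The first says that irreducible characters
lie in the Azumaya locus of $\Kz(F)$ \cite{GJS,FKL3}. It is proved with Poisson
orders, after determining the center and the PI-degree of $\Kz(F)$
\cite{FKL1,FKL2}. The second says that the skein module of a handlebody has
dimension $d=m^{3g-3}$ at an irreducible character, and it rests on the theory of
sliced skein algebras \cite{FKL3}. These statements about single points are then
spread over open sets and carried to a direct limit.

Our proof uses none of these results. It has two steps.
\begin{itemize}
\item For a well chosen $F$, every nonzero module over $\Kz(F)/\fm\Kz(F)$ has
dimension at least $d$. The reason is that the curves of a pants decomposition
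have $d$ possible joint eigenvalues, and the curves crossing them force all of
these to occur.
\item A trace converts this lower bound into freeness. One lemma, applied
directly over the local ring, handles the surface and both handlebodies.
\end{itemize}
The theorem then comes down to tensoring rows with columns over a matrix algebra.

That last step and the use of a Heegaard splitting are taken from
\cite{FKL3,FFK}. The trace of a skein algebra was studied in \cite{AF,FKL2}, and
Lemma~\ref{rank} adapts a counting argument of \cite{FKL2}. The first step is
close in spirit to the work of Detcherry and Santharoubane \cite{DS}, who study
$\Kz(F)$ through operators that shift the eigenvalues of pants curves. Apart from
one extra condition, our pants decompositions are the compatible ones of
Detcherry, Le Fils and Santharoubane \cite{DLS}. They work on a fixed surface,
while we are free to stabilize, and this makes a short direct construction
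possible. We have not seen the second step in the literature on skein modules.

Section~\ref{review_sec} collects the standard facts that we quote, and
Section~\ref{algebra_sec} contains two algebraic lemmas. The first step is carried
out in Section~\ref{closed_sec} and the second in Section~\ref{local_sec}. The
proof ends in Section~\ref{proof_sec}. Section~\ref{further_sec} applies the same
argument to reducible characters.

\section{Review of skein modules and skein algebras}\label{review_sec}

All manifolds are compact, connected and oriented. The skein relations are
$$
L_\times=\zeta L_0+\zeta^{-1}L_\infty,\qquad
L\sqcup\bigcirc=-(\zeta^2+\zeta^{-2})L,
$$
where $L_0$ and $L_\infty$ are the two smoothings of a crossing of $L_\times$. For
a surface $\Sigma$, the module $\Kz(\Sigma)=\Kz(\Sigma\times[0,1])$ is an algebra
under stacking. A {\bf simple diagram} on $\Sigma$ is a disjoint union of
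noncontractible simple closed curves. The Chebyshev polynomial $T_m$ is defined by
$T_m(z+z^{-1})=z^m+z^{-m}$. It is monic of degree $m$, and it is odd because $m$
is odd.

\begin{theorem}[\cite{BW,Le}]\label{thread}
For a three-manifold $M$, replacing each component $J$ of a framed link by
$T_m(J)$ defines a linear map $\tau:\Ke(M)\to\Kz(M)$. Disjoint union with threaded
links makes $\Kz(M)$ a module over $\Ke(M)$, compatibly with embeddings of
three-manifolds. For a surface $\Sigma$, the map $\tau$ embeds the algebra
$\Ke(\Sigma)$ in the center of $\Kz(\Sigma)$.
\end{theorem}

\begin{theorem}[\cite{Bu,PS1}]\label{char}
The algebra $K_{-1}(M)$ is the unreduced coordinate ring of the $\G$-character
variety of $\pi_1(M)$. The value of a framed knot $J$ at a representation $\rho$
is $-\tr\rho(J)$.
\end{theorem}

If $m=1$ then $\zeta=\epsilon$ and $\tau$ is the identity, so there is nothing to
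prove. Suppose $n$ is odd, so that $\epsilon=1$. A spin structure gives
isomorphisms $\Kz(M)\cong K_{-\zeta}(M)$ and $K_1(M)\cong K_{-1}(M)$, which
multiply a framed link by one sign for each component \cite{Ba}. The second of
them is what identifies $K_1(M)$ with the character ring. Parallel components
have the same sign and $T_m$ is odd, so these isomorphisms respect the module
structures. We may therefore assume from now on that
$$
n=2m,\qquad m\geq3,\qquad \epsilon=-1 .
$$

\begin{theorem}\label{surface}
Let $\Sigma$ be a surface with $\chi(\Sigma)<0$.
\begin{enumerate}
\item The simple diagrams form a basis of $\Kz(\Sigma)$ and of $\Ke(\Sigma)$
\cite{Pr}.
\item Neither algebra has zero divisors \cite{PS2}.
\item $\Kz(\Sigma)$ is a finitely generated module over $\Ke(\Sigma)$ \cite{AF}.
\item If $\fm$ is the ideal of an irreducible representation, or if
$\partial\Sigma\neq\emptyset$ and $\fm$ is any maximal ideal, then
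$\Ke(\Sigma)_\fm$ is integrally closed.
\end{enumerate}
\end{theorem}

Part (4) is classical. If $\Sigma$ has boundary, $\Ke(\Sigma)$ is the ring of
invariant functions on a power of $\G$, which is a smooth irreducible variety. If
$\Sigma$ is closed, irreducible characters are smooth points of the character
variety \cite{Go,Si}.

A {\bf Heegaard splitting} $(H,B,F)$ of a closed three-manifold $X$ presents it as
a union of two handlebodies $H$ and $B$ with common boundary $F$. Then $\Kz(H)$ is
a right module and $\Kz(B)$ is a left module over $\Kz(F)$, and \cite{Pr}
\begin{equation}\label{heegaard}
\Kz(X)=\Kz(H)\otimes_{\Kz(F)}\Kz(B).
\end{equation}
Every link in $H$, $B$ or $X$ can be pushed into a collar of $F$. Hence $\Ke(H)$
and $\Ke(B)$ are quotients of $\Ke(F)$, and $\Ke(X)$ is a quotient of all three. A
maximal ideal $\fm\leq\Ke(X)$ and its preimages in these rings will share one name.

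The {\bf rank} of a module over a domain is the largest size of a linearly
independent subset. An upper bound is all that we need.

\begin{lemma}\label{rank}
If $\chi=\chi(\Sigma)<0$, the rank of $\Kz(\Sigma)$ over $\Ke(\Sigma)$ is at most
$m^{-3\chi}$.
\end{lemma}

\begin{proof}
Give $\Sigma$ a hyperbolic metric with geodesic boundary. Let $\nu(L)$ count the
simple diagrams whose components have total geodesic length at most $L$. It is
standard that $\nu(L)=O(L^{-3\chi})$ \cite{Ri,Mi}; indeed a simple diagram is
determined by $-3\chi$ integer coordinates, each bounded by a constant times its
length. These diagrams span subspaces $\Kz^L$ and $\Ke^L$ of dimension $\nu(L)$.
Smoothing a crossing does not increase length, so
$\Kz^L\Kz^{L'}\subset\Kz^{L+L'}$. Also $\tau(\Ke^L)\subset\Kz^{mL}$.

Let $a_1,\dots,a_r\in\Kz^c$ be linearly independent over $\Ke(\Sigma)$. The map
$(x_i)\mapsto\sum\tau(x_i)a_i$ embeds $(\Ke^L)^r$ in $\Kz^{mL+c}$, so
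$r\nu(L)\leq\nu(mL+c)$. Iterating from $\nu(0)=1$ gives
$r^k\leq\nu(cm^k)=O(m^{-3\chi k})$ for all $k$. Thus $r\leq m^{-3\chi}$.
\end{proof}

\section{The algebraic foundations}\label{algebra_sec}

In this section $C$ and $R$ are commutative local $\C$-algebras with residue field
$\C$. The maximal ideal of either is written $\fm$.

\subsection{Traces and free modules}

\begin{lemma}\label{trace}
Let $C$ be an integrally closed domain. Let $K\neq0$ be a $C$-algebra that is
finitely generated and torsion free as a $C$-module. Put $\ov K=K/N$, where
$$
N=\{x\in K\mid \phi(x)\in\fm\ \text{ for all }\phi\in\Hom_C(K,C)\}.
$$
\begin{enumerate}
\item $\ov K$ is a nonzero quotient of $K/\fm K$, and every $C$-linear
endomorphism of $K$ descends to $\ov K$.
\item If $\operatorname{rank}K\leq r\leq\dim_\C\ov K$, then $K$ is free of rank
$r$.
\end{enumerate}
\end{lemma}

\begin{proof}
By its definition, $N$ contains $\fm K$ and is preserved by $\End_C(K)$. Let $E$
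be the field of fractions of $C$, and let $t(x)\in E$ be the trace of left
multiplication by $x\in K$ on $K\otimes_CE$. Since $K$ is a finitely generated
module, $x$ is integral over $C$. So are the eigenvalues of this operator, and so
is their sum. Hence $t\in\Hom_C(K,C)$. Now $t(1)$ is a positive integer, so it is
not in $\fm$. Thus $1\notin N$, which proves (1).

The reductions modulo $\fm$ of the elements of $\Hom_C(K,C)$ separate the points
of $\ov K$, so they span its dual. Choose $\phi_1,\dots,\phi_r$ whose reductions
are linearly independent. The map $(\phi_1,\dots,\phi_r):K\to C^r$ is onto modulo
$\fm$, hence onto by Nakayama's lemma. Its kernel is torsion free of rank zero, so
it vanishes.
\end{proof}

\subsection{Modules over a matrix algebra}

\begin{lemma}\label{morita}
Let $A$ be an $R$-algebra generated by $d^2$ elements as an $R$-module. Let $P$ be
a right and $Q$ a left $A$-module, each free of rank $d$ over $R$. If $Q/\fm Q$ is
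a simple $A$-module, then $P\otimes_AQ\cong R$.
\end{lemma}

\begin{proof}
The action $A\to\End_R(Q)\cong M_d(R)$ is onto modulo $\fm$ by Burnside's theorem,
hence onto by Nakayama's lemma. As $A$ has $d^2$ generators and the target is free
of rank $d^2$, it is an isomorphism. In terms of matrix units, $Q\cong Ae_{11}$
and so $P\otimes_AQ\cong Pe_{11}$. Finally
$$
R^d\cong P=\bigoplus_iPe_{ii}\cong(Pe_{11})^d .
$$
A direct summand of $R^d$ is free because $R$ is local. Hence $Pe_{11}$ is free,
and its rank is one.
\end{proof}

\section{Towards the skein module of a closed three-manifold}\label{closed_sec}

Fix a closed three-manifold $X$ and an irreducible representation
$\rho:\pi_1(X)\to\G$, with maximal ideal $\fm$.

\subsection{A Heegaard splitting adapted to the representation}

\begin{definition}\label{adapted}
A Heegaard splitting $(H,B,F)$ of genus $g\geq2$ is {\bf adapted} to $\rho$ if $F$
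has a pants decomposition $\gamma_1,\dots,\gamma_{3g-3}$ such that
\begin{itemize}
\item[(a)] $\tr\rho(\gamma_i)\neq\pm2$ for all $i$;
\item[(b)] $\rho$ is irreducible on each pair of pants;
\item[(c)] each $\gamma_i$ is crossed exactly once by some simple closed curve
that crosses each of the other $\gamma_k$ at most once.
\end{itemize}
\end{definition}

Let $\Gamma$ be the image of $\rho$. Call $a\in\Gamma$ {\bf regular} if
$\tr a\neq\pm2$. Call a pair $(a,b)$ {\bf good} if $a$, $b$ and $a^{-1}b$ are
regular and $a$, $b$ have no common eigenline.

\begin{lemma}\label{group}
The regular elements generate $\Gamma$. If $a$ and $b$ are regular, there is
$c\in\Gamma$ such that $(a,c)$ and $(c,b)$ are good.
\end{lemma}

\begin{proof}
Suppose $\Gamma$ is Zariski dense in $\G$. It then meets every finite intersection
of nonempty Zariski open sets. The conditions on $c$ are of this kind. Likewise,
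any $x\in\Gamma$ is a product $y(y^{-1}x)$ of two regular elements of $\Gamma$.

Suppose $\Gamma$ is not dense. Then it contains no unipotent element other than
$I$. Otherwise, by irreducibility, it would contain two with different fixed
lines, and its closure would contain the one-parameter groups through them, which
generate $\G$. Consequently every element other than $\pm I$ is regular, and the
first claim follows. Two elements with a common eigenline have a unipotent
commutator, so they commute. Hence every noncommuting pair is good. The
centralizers of $a$ and $b$ are proper subgroups of $\Gamma$, since each preserves
a line. No group is the union of two proper subgroups, so some $c$ commutes with
neither $a$ nor $b$.
\end{proof}

\begin{prop}\label{exists}
The manifold $X$ has a Heegaard splitting adapted to $\rho$.
\end{prop}

\begin{proof}
By Lemma~\ref{group} there is an infinite sequence $c_1,c_2,\dots$ in $\Gamma$
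such that every pair $(c_i,c_{i+1})$ is good and $c_1,\dots,c_s$ generate $\Gamma$
for some $s\geq2$. Stabilize any Heegaard splitting $s$ times, and call the result
$(H,B,F)$. The free group $\pi_1(H)$ has a basis whose image under $\rho$ is
$(I,\dots,I,a_{s+1},\dots,a_g)$, where the $a_i$ generate $\Gamma$. Multiplying a
basis element by a word in the others gives another basis. Such moves change the
image first to $(c_1,\dots,c_s,a_{s+1},\dots,a_g)$ and then to $(c_1,\dots,c_g)$.

Let $S$ be a disk with $g$ holes in a row, and let $y_i$ be the loop around the
first $i$ holes. The $y_i$ form a basis of $\pi_1(S)$. Every automorphism of
$\pi_1(H)$ is induced by a homeomorphism of $H$ \cite{Gr}. So we can identify $H$
with $S\times[0,1]$ in such a way that $\rho(y_i)=c_i$.

The curves $y_2,\dots,y_{g-1}$ cut $S$ into $g-1$ pairs of pants. The $i$-th of
these has fundamental group $\langle y_i,y_{i+1}\rangle$ and boundary curves
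$y_i$, $y_{i+1}$, $y_i^{-1}y_{i+1}$. The surface $F$ is the double of $S$, and the
doubled pants decomposition satisfies (a) and (b) because the pairs
$(c_i,c_{i+1})$ are good. Join each hole to the outer boundary of $S$ by an arc
that meets each $y_i$ at most once. The doubles of these $g$ arcs are the curves
required in (c).
\end{proof}

\subsection{Modules over the skein algebra of the Heegaard surface}

\begin{prop}\label{bound}
Let $(H,B,F)$ be adapted to $\rho$. Every nonzero finite dimensional left or right
module $V$ over $\Kz(F)/\fm\Kz(F)$ has dimension at least $d=m^{3g-3}$.
\end{prop}

\begin{proof}
Passing to the dual if necessary, assume that $V$ is a left module. Put
$\xi=-\zeta$, so that $\xi$ and $\xi^2$ have order $m$. By Theorems~\ref{thread}
and~\ref{char}, every simple closed curve $\alpha\subset F$ satisfies
\begin{equation}\label{shadow}
T_m(\alpha)=-\tr\rho(\alpha)\quad\text{on }V.
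\end{equation}

\smallskip
{\em Weights.} Let $\lambda_i^{\pm1}$ be the eigenvalues of $\rho(\gamma_i)$. By
(a), $\lambda_i^2\neq1$. So the equation $T_m(x)=-(\lambda_i+\lambda_i^{-1})$ has
$m$ distinct roots, namely $-(z_i+z_i^{-1})$ with $z_i^m=\lambda_i$. Call
$z=(z_1,\dots,z_{3g-3})$ a {\bf weight} if $z_i^m=\lambda_i$ for all $i$. There are
$d$ weights. The $\gamma_i$ commute, so \eqref{shadow} gives
$$
V=\bigoplus_zV_z,\qquad
V_z=\{v\mid \gamma_iv=-(z_i+z_i^{-1})v\ \text{ for all }i\}.
$$
We show that every $V_z$ is nonzero.

\smallskip
{\em Shifts.} Let $\beta$ be one of the curves in (c). Renumber so that it crosses
$\gamma_1,\dots,\gamma_r$ once each, in this order, and misses the rest. For
$j\in\Z^r$, let $\beta_j$ be obtained from $\beta$ by $j_i$ Dehn twists along
$\gamma_i$ for each $i\leq r$. Let $e_1,\dots,e_r$ be the standard basis of $\Z^r$.
With the appropriate direction of twisting, resolving the single crossing of
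$\beta_j$ with $\gamma_i$ gives
\begin{align}
-\beta_j\gamma_i&=\xi^{-1}\beta_{j+e_i}+\xi\,\beta_{j-e_i},\label{right}\\
-\gamma_i\beta_j&=\xi\,\beta_{j+e_i}+\xi^{-1}\beta_{j-e_i}.\label{left}
\end{align}
Let $v\in V_z$. By \eqref{right}, the function $j\mapsto\beta_jv$ satisfies in the
variable $j_i$ a second order linear recurrence with the distinct characteristic
roots $\xi z_i$ and $\xi z_i^{-1}$. Hence there are unique vectors $b_\sigma v$,
indexed by $\sigma\in\{\pm1\}^r$, with
\begin{equation}\label{expand}
\beta_jv=\sum_\sigma\Big(\prod_{i=1}^r(\xi z_i^{\sigma_i})^{j_i}\Big)b_\sigma v
\qquad\text{for all }j\in\Z^r.
\end{equation}
This defines linear operators $b_\sigma$ on $V$. Substituting \eqref{expand} in
\eqref{left} and comparing coefficients gives
$$
-\gamma_i\,b_\sigma v=(\xi^2z_i^{\sigma_i}+\xi^{-2}z_i^{-\sigma_i})\,b_\sigma v
\qquad(i\leq r).
$$
For $i>r$ the curve $\gamma_i$ commutes with every $\beta_j$, and so with
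$b_\sigma$. Therefore $b_\sigma$ maps $V_z$ to $V_{\sigma\cdot z}$, where
$\sigma\cdot z$ is obtained from $z$ by multiplying $z_i$ by $\xi^{2\sigma_i}$ for
each $i\leq r$.

\smallskip
{\em The shifts are injective.} We compute both sides of \eqref{shadow} for
$\alpha=\beta_j$. By \eqref{expand}, $T_m(\beta_j)v$ is a combination of words in
the $b_\sigma$, of odd length at most $m$, applied to $v$. Since $T_m(\beta_j)v$
lies in $V_z$, we keep only the words that return to $V_z$. In such a word, for
each $i\leq r$, the sum of the signs $\sigma_i$ is divisible by $m$. This sum is odd
and at most $m$ in absolute value, so it is $\pm m$. The word is therefore
$b_\sigma^m$ for a single $\sigma$. Since $T_m$ is monic and
$\prod_{k=0}^{m-1}\xi\,(\xi^{2k\sigma_i}z_i)^{\sigma_i}=\lambda_i^{\sigma_i}$, we get
\begin{equation}\label{quantum}
T_m(\beta_j)v=\sum_\sigma\Big(\prod_{i=1}^r\lambda_i^{\sigma_ij_i}\Big)b_\sigma^mv.
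\end{equation}

For the other side, take a base point on $\beta$ just before its crossing with
$\gamma_1$. Let $h=\rho(\beta)$. Let $h_i$ be the image of the loop that follows
$\beta$ to $\gamma_i$, goes around $\gamma_i$ in the direction of the twist, and
comes back. Then $\rho(\beta_j)=h_1^{j_1}\cdots h_r^{j_r}h$. The projection onto the
$\lambda_i^{\sigma_i}$-eigenline of $h_i$ along its other eigenline has the form
$u\mapsto f_i(u)w_i$. Here $w_i$ is an eigenvector of $h_i$ and $\ker f_i$ is an
eigenline of $h_i$, both depending on $\sigma_i$. Expanding each $h_i^{j_i}$ in these
projections gives
\begin{equation}\label{classical}
\tr\rho(\beta_j)=\sum_\sigma\Big(\prod_{i=1}^r\lambda_i^{\sigma_ij_i}\Big)\kappa_\sigma,
\qquad
\kappa_\sigma=f_1(w_2)\cdots f_{r-1}(w_r)\,f_r(hw_1).
\end{equation}
The $\gamma_i$ cut $\beta$ into arcs, each of which joins two different boundary
circles of a pair of pants. Those two circles, connected by the arc, generate the
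fundamental group of the pair of pants. So by (b), none of the pairs
$$
(h_1,h_2),\ \dots,\ (h_{r-1},h_r),\ (h_r,hh_1h^{-1})
$$
has a common eigenline. Hence no factor of $\kappa_\sigma$ vanishes.

The functions $j\mapsto\prod_i\lambda_i^{\sigma_ij_i}$ are distinct characters of
$\Z^r$, so they are linearly independent. Now \eqref{shadow}, \eqref{quantum} and
\eqref{classical} give $b_\sigma^m=-\kappa_\sigma\neq0$ on $V$. In particular
$b_\sigma$ is injective.

\smallskip
{\em All weights occur.} We have shown that $V_z\neq0$ implies
$V_{\sigma\cdot z}\neq0$ for every $\sigma$. Given $i\leq r$, apply
$\sigma=(1,\dots,1)$ and then the $\sigma$ whose only positive entry is the $i$-th.
This multiplies $z_i$ by $\xi^4$ and fixes the other coordinates. By (c), the same
can be done for every $i\leq3g-3$. Since $\xi^4$ has order $m$, these moves connect
all $d$ weights. Some $V_z$ is nonzero, so all of them are.
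\end{proof}

\section{Localized skein modules at an irreducible representation}\label{local_sec}

We now state the main theorem and prove the freeness result on which it rests.

\begin{theorem}[\cite{FFK}]\label{main_thm}
Let $X$ be a closed oriented three-manifold, let $\zeta$ be a root of unity whose
order $n$ is not a multiple of $4$, and put $\epsilon=\zeta^{m^2}$ with
$m=n/\gcd(n,2)$. If $\fm\leq\Ke(X)$ is the maximal ideal of an irreducible
representation $\rho:\pi_1(X)\to\G$, then $\Kz(X)_\fm\cong\Ke(X)_\fm$ as
$\Ke(X)_\fm$-modules.
\end{theorem}

By Theorems~\ref{thread} and~\ref{surface}, Lemma~\ref{trace} applies to
$K=\Kz(\Sigma)_\fm$ and $C=\Ke(\Sigma)_\fm$ whenever $\Sigma$ and $\fm$ are as in
Theorem~\ref{surface}(4).

\begin{prop}\label{free}
Let $(H,B,F)$ be adapted to $\rho$, and let $d=m^{3g-3}$.
\begin{enumerate}
\item $\Kz(F)_\fm$ is free of rank $d^2$ over $\Ke(F)_\fm$.
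\item $\Kz(H)_\fm$ is free of rank $d$ over $\Ke(H)_\fm$, and likewise for $B$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Take $K=\Kz(F)_\fm$. Its rank is at most $m^{6g-6}=d^2$ by Lemma~\ref{rank}.
Left and right multiplications descend to $\ov K$ by Lemma~\ref{trace}(1), so $\ov K$
is a nonzero quotient algebra of $\Kz(F)/\fm\Kz(F)$. A simple $\ov K$-module has
dimension at least $d$ by Proposition~\ref{bound}. Burnside's theorem gives
$\dim\ov K\geq d^2$, and Lemma~\ref{trace}(2) applies.

(2) Write the handlebody, in any way, as $S\times[0,1]$ with $S$ a disk with $g$
holes, and take $K=\Kz(S)_\fm$. Since $\chi(S)=1-g$, its rank is at most $d$ by
Lemma~\ref{rank}. The algebra $\Kz(F)$ acts on $K$ by $\Ke(S)_\fm$-linear maps,
because $\Ke(F)$ is central in $\Kz(F)$ and maps onto $\Ke(S)$. By
Lemma~\ref{trace}(1), $\ov K$ is a nonzero module over $\Kz(F)/\fm\Kz(F)$.
Proposition~\ref{bound} gives $\dim\ov K\geq d$, and Lemma~\ref{trace}(2) applies.
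\end{proof}

\section{Proof of Theorem~\ref{main_thm}}\label{proof_sec}

Choose a splitting $(H,B,F)$ adapted to $\rho$, by Proposition~\ref{exists}. Let
$R=\Ke(X)_\fm$. Tensoring over $\Ke(F)$, set
$$
A=\Kz(F)\otimes R,\qquad P=\Kz(H)\otimes R,\qquad Q=\Kz(B)\otimes R .
$$
The action of $\Ke(F)$ on $\Kz(X)$ factors through its quotient $\Ke(X)$, so
\eqref{heegaard} gives
$$
\Kz(X)_\fm=\Kz(X)\otimes_{\Ke(F)}R=P\otimes_AQ .
$$
The ring $R$ is a quotient of each of $\Ke(F)_\fm$, $\Ke(H)_\fm$ and $\Ke(B)_\fm$.
Thus $P=\Kz(H)_\fm\otimes_{\Ke(H)_\fm}R$, and similarly for $A$ and $Q$. By
Proposition~\ref{free}, the modules $A$, $P$ and $Q$ are free over $R$ of ranks
$d^2$, $d$ and $d$. The module $Q/\fm Q$ has dimension $d$, so it is simple by
Proposition~\ref{bound}. Lemma~\ref{morita} now gives $P\otimes_AQ\cong R$. \qed

\section{Applications and further directions}\label{further_sec}

The handlebody argument used $\rho$ only through the conclusion of
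Proposition~\ref{bound}. It therefore extends to other characters once that
conclusion is known for them. Call a character {\bf noncentral} if it takes a value
other than $\pm2$. Karuo and Korinman \cite{KK}, completing \cite{GJS}, proved that
\begin{equation}\label{azumaya}
\Kz(F)/\fm\Kz(F)\cong M_d(\C),\qquad d=m^{3g-3},
\end{equation}
for every noncentral character of a closed surface $F$ of genus $g\geq2$. This
result was not used above. With it, their computation of the specialization of
$\Kz(X)$ becomes a computation of the localization, whether or not $\Ke(X)$ is
reduced.

\begin{cor}
Let $X$ be a closed oriented three-manifold. If $\fm\leq\Ke(X)$ is the maximal ideal
of a noncentral character, then $\Kz(X)_\fm\cong\Ke(X)_\fm$.
\end{cor}

\begin{proof}
Take any Heegaard splitting of genus at least two. Since $\pi_1(F)$ maps onto
$\pi_1(X)$, the character is noncentral on $F$ and \eqref{azumaya} holds. It gives
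the conclusion of Proposition~\ref{bound}. The proof of Proposition~\ref{free}(2) is
unchanged, because Theorem~\ref{surface}(4) covers every maximal ideal of $\Ke(S)$.
By \eqref{azumaya} and Nakayama's lemma, the algebra $A$ of Section~\ref{proof_sec}
is generated by $d^2$ elements as an $R$-module. So Lemma~\ref{morita} applies as
before.
\end{proof}

\begin{rem}
The method does not reach central characters. The Witten--Reshetikhin--Turaev
representations of $\Kz(F)$ lie over such characters and have dimension less than
$d$; see \cite{KK}. So the bound of Proposition~\ref{bound} fails there.
\end{rem}

\end{document}
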